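\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textsc{#1.}\ }{\ \textsc{q.e.d.}\medskip}

\newcommand{\CZF}{\mathbf{CZF}}
\newcommand{\IZF}{\mathbf{IZF}}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\EI}{\mathrm{EI}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\tv}[1]{[\![#1]\!]}

\begin{document}

\title{Does It Take Power Set to Have Enough Injective Sets?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aczel, van den Berg, Granstr\"om and Schuster showed that constructive ZF
(CZF) does not prove that there are enough injective sets, and that a strong
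form of this statement is equivalent to the axiom of power set. We determine
the status of the statement itself. There are enough injective sets precisely
when, for every truth value $r$, the truth values fixed by
$p\mapsto((p\to r)\to r)$ form a set. This principle lies strictly between
power set and negative power set, even in the presence of full separation,
dependent choice and enough projective sets. It becomes equivalent to power
set if the embeddings into injective sets are required to be functorial.

Although weaker than power set, the principle has the same universal
consequences over CZF, including all those in arithmetic of finite types. We
also show that the set of natural numbers is injective if and only if both
restricted weak excluded middle and Markov's principle hold, which corrects an
earlier claim.
\end{abstract}

\section{Introduction}

How much set theory is needed to embed every set into an injective one? With
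classical logic it suffices to add a point. With intuitionistic logic one
usually embeds a set into its power set, which is not available in Aczel's
constructive set theory $\CZF$. We write $\EI$ for the statement that there
are enough injective sets, and $\Pow$ for the axiom of power set.

Aczel, van den Berg, Granstr\"om and Schuster \cite{ABGS} proved it consistent
with $\CZF$ that all injective sets are singletons. They also derived $\Pow$
from a strengthening of $\EI$ which prescribes the set--theoretic shape of the
embeddings and their codomains. More recently de Jong and Escard\'o
\cite[Theorem 7.12]{dJE} showed, in univalent foundations, that if a small
injective type has two distinct points, then the type of $\neg\neg$--stable
propositions is small. The set--theoretic counterpart of their conclusion is
Gambino's negative power set axiom $\Pow^{\neg\neg}$; see \cite{Rathjen}. These
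results give the bounds
\[
\Pow\ \Longrightarrow\ \EI\ \Longrightarrow\ \Pow^{\neg\neg}.
\]

We show that neither implication can be reversed (Theorem \ref{indep}), and we
identify the fragment of power set to which $\EI$ is equivalent (Theorem
\ref{main}). It is obtained from $\Pow^{\neg\neg}$ by letting an arbitrary
truth value play the role of falsity. What separates $\EI$ from $\Pow$ turns
out to be functoriality (Theorem \ref{functor}); in contrast to the condition
used in \cite{ABGS}, this refers only to the category of sets. We then prove
that $\CZF+\Pow$ is conservative over $\CZF+\EI$ for a class of universal
sentences which includes arithmetic in all finite types (Theorem \ref{cons}).
With full separation added, the same holds for the intuitionistic set theory
$\IZF$. On the way we find the logical principles which correspond to the
injectivity of all unordered pairs and to that of $\N$.

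Two of our tools are borrowed. The Kripke models are variations on a model of
Lubarsky \cite{Lub05}, and the conservation theorem uses the reinterpretation
of set theory along a local operator due to Gambino and Aczel
\cite{GA,Gambino}.

\section{Preliminaries}

\subsection{Set Theories}

The axioms of $\CZF$ and of its fragment $\CZF_0$ are listed in the appendix,
together with relativised dependent choice (RDC) and the presentation axiom
(PA); see also \cite{AR}. We write $\Sep$ for full separation, so that
$\IZF$ is $\CZF+\Sep+\Pow$. Unless stated otherwise we argue in $\CZF_0$ plus
exponentiation, which is a subtheory of $\CZF$.

A \emph{truth value} is a subset of $1=\{0\}$, and $\Omega$ is the class of
truth values. Inside formulas we abbreviate $0\in p$ by $p$; this is equivalent
to $p=1$. We put $\tv{\varphi}=\{x\in1:\varphi\}$ whenever this class is a set,
as it is for restricted $\varphi$. By exponentiation, $\Pow$ holds if and only
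if $\Omega$ is a set. \emph{Weak excluded middle} (WEM) is the scheme
$\neg\varphi\vee\neg\neg\varphi$, and RWEM is the same for restricted
$\varphi$.

\subsection{Injective Sets and Complete Lattices}

An \emph{embedding} is a one--to--one map. A set $E$ is \emph{injective} if for
every embedding $i:X\to Y$ and every $f:X\to E$ there is $g:Y\to E$ with
$gi=f$. Thus $\EI$ says that every set has an embedding into an injective set.
A set is a \emph{subsingleton} if any two of its elements are equal. By a
\emph{complete lattice} we mean a partially ordered \emph{set} in which every
subset has an infimum. The next lemma is well known; compare
\cite{Escardo,dJE}.

\begin{lemma}\label{flabby}
\begin{enumerate}
\item If $E$ is injective, and $S\subseteq E$ is a subsingleton, then
$S\subseteq\{e\}$ for some $e\in E$.
\item Every complete lattice is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
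For part 1, extend the inclusion $S\to E$ along the embedding $S\to1$. For part
2, put $g(y)=\inf\{f(x):x\in X,\ i(x)=y\}$.
\end{proof}

\section{Injective Sets and Stable Truth Values}

For a set $R$ of truth values and $p\in\Omega$ let
\[
j_R\,p=\tv{\forall r\in R\,((p\to r)\to r)}\,.
\]
This operator is familiar from locale theory, where the case of a singleton $R$
describes the Boolean sublocales \cite{FS}. It satisfies
\begin{equation}\label{nucleus}
p\to j_R\,p\,,\qquad j_R\,p\wedge(p\to j_R\,q)\to j_R\,q\,.
\end{equation}
We call $p$ \emph{$R$--stable} if $j_R\,p\to p$. The elements of $R$ are
$R$--stable, and so is every $j_R\,p$. If $q_x$ is $R$--stable for all
$x\in X$, then so is $\tv{\forall x\in X\,q_x}$; in particular, $\tv{p\to q}$
is $R$--stable whenever $q$ is.

Let $\Omega_R$ be the class of $R$--stable truth values, and $\PP_R(X)$ the
class of all $A\subseteq X$ such that $\tv{x\in A}$ is $R$--stable for every
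$x\in X$. If $R=\{r\}$, we write $\Omega_r$ and say \emph{$r$--stable}. The
axiom $\Pow^{\neg\neg}$ amounts to $\Omega_0$ being a set.

\begin{lemma}\label{small}
If $\Omega_r$ is a set for every $r\in R$, then $\Omega_R$ is a set, and
$\PP_R(X)$ is a complete lattice for every set $X$.
\end{lemma}

\begin{proof}
By replacement, $U=\bigcup_{r\in R}\Omega_r$ is a set. The class $\Omega_R$ is
the image of $U^R$ under $f\mapsto j_R\tv{\forall r\in R\,f(r)}$, because
$p\in\Omega_R$ is the value at $f(r)=\tv{(p\to r)\to r}$. Hence $\Omega_R$ is
a set, and so is $\PP_R(X)\cong(\Omega_R)^X$. The infimum of
$F\subseteq\PP_R(X)$ is $\{x\in X:\forall A\in F\,(x\in A)\}$.
\end{proof}

The following lemma extends the observation of de Jong and Escard\'o from two
distinct points to two arbitrary points.

\begin{lemma}\label{key}
Let $E$ be injective, $a,b\in E$, and $r=\tv{a=b}$. Then
\[
\Omega_r=\{\tv{e=b\to r}:e\in E\}\,;
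\]
in particular, $\Omega_r$ is a set.
\end{lemma}

\begin{proof}
Every $\tv{e=b\to r}$ is $r$--stable. Conversely, let $p$ be $r$--stable, and
put
\[
S=\{x\in E:(x=a\wedge p)\vee(x=b\wedge(p\to r))\}\,.
\]
This is a subsingleton, since $p$ and $p\to r$ together imply $a=b$. By Lemma
\ref{flabby} there is $e\in E$ with $S\subseteq\{e\}$. If $p$, then $e=a$, and
so $e=b\to r$. Now suppose that $e=b\to r$. As $p\to r$ implies $e=b$, we get
$(p\to r)\to r$, and thus $p$. Hence $p=\tv{e=b\to r}$.
\end{proof}

\begin{proposition}\label{local}
A set $X$ can be embedded into an injective set if and only if
$\Omega_{\tv{x=y}}$ is a set for all $x,y\in X$.
\end{proposition}

\begin{proof}
Embeddings preserve the truth values of equations, so Lemma \ref{key} gives
necessity. For sufficiency let $R=\{\tv{x=y}:x,y\in X\}$. Then $x\mapsto\{x\}$
embeds $X$ into $\PP_R(X)$, which is injective by Lemmas \ref{flabby} and
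\ref{small}.
\end{proof}

\noindent Every truth value $r$ is that of an equation in the set $\{r,1\}$,
for $r=\tv{r=1}$. Hence the statement ``all injective sets are singletons''
from \cite{ABGS} says exactly that $\Omega_r$ is a set only if $r=1$. Likewise,
$\Pow^{\neg\neg}$ holds if and only if some injective set has two distinct
elements.

We say that $X$ is an \emph{$R$--sheaf} if
\begin{itemize}
\item[---] $\tv{x=y}$ is $R$--stable for all $x,y\in X$;
\item[---] every subsingleton $S\subseteq X$ with
$j_R\tv{S\text{ is inhabited}}$ is contained in $\{x\}$ for some $x\in X$.
\end{itemize}
A statement holds \emph{for all large $R$} if there is a set
$R_0\subseteq\Omega$ such that it holds for every set $R$ with
$R_0\subseteq R\subseteq\Omega$.

\begin{lemma}\label{sheaf}
If $\Omega_r$ is a set for every $r\in\Omega$, then any given set $X$ is an
$R$--sheaf for all large $R$.
\end{lemma}

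\begin{proof}
Let $Q=\{\tv{x=y}:x,y\in X\}$. By Lemma \ref{small} we can form the set
\[
R_0=Q\cup\{\tv{\exists x\in X\,(A=\{x\})}:A\in\PP_Q(X)\}\,.
\]
Let $R\supseteq R_0$. The first condition holds because $Q\subseteq R$. For $S$
as in the second condition, the set $A=\{x\in X:j_Q\tv{x\in S}\}$ belongs to
$\PP_Q(X)$ and contains $S$. If $x\in S$, then $S=\{x\}$, and so $A=\{x\}$ by
the choice of $Q$. Therefore $j_R\tv{\exists x\in X\,(A=\{x\})}$ by
(\ref{nucleus}). Since the truth value in question belongs to $R$, we indeed
have $A=\{x\}$ for some $x\in X$.
\end{proof}

For a subset $U$ of a partially ordered set $X$, let $U^{\ell}$ and $U^{u}$ be
the sets of lower and of upper bounds of $U$. The \emph{Dedekind--MacNeille
completion} of $X$ is the class of all $U^{\ell}$ with $U\subseteq X$.

\begin{theorem}\label{main}
The following are equivalent:
\begin{enumerate}
\item There are enough injective sets.
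\item Every set of the form $\{a,b\}$ can be embedded into an injective set.
\item The class $\Omega_r$ is a set for every truth value $r$.
\item The Dedekind--MacNeille completion of every partially ordered set is a
set.
\item Every set can be embedded into a complete lattice.
\item Every set is an $R$--sheaf for some $R$ such that $\Omega_R$ is a set.
\end{enumerate}
\end{theorem}

\begin{proof}
Item 2 is a special case of item 1, and it implies item 3 by Proposition
\ref{local} for $\{r,1\}$. Assume item 3, let $X$ be partially ordered, and put
$R=\{\tv{x\le y}:x,y\in X\}$. Every $U^{\ell}$ belongs to $\PP_R(X)$. The
completion thus equals $\{A\in\PP_R(X):A=(A^{u})^{\ell}\}$, which is a set by
Lemma \ref{small} and restricted separation. This is item 4. The completion is
closed under intersections and contains $X$ by way of $x\mapsto\{x\}^{\ell}$.
As every set is partially ordered by equality, item 4 implies item 5, which
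implies item 1 by Lemma \ref{flabby}.

Item 6 follows from item 3 by Lemmas \ref{small} and \ref{sheaf}. Conversely,
if $\{r,1\}$ is an $R$--sheaf, then $r$ is $R$--stable, and so is every
$\tv{(p\to r)\to r}$. Thus $\Omega_r\subseteq\Omega_R$; and if $\Omega_R$ is a
set, then so is $\Omega_r$ by restricted separation.
\end{proof}

\noindent In connection with items 4 and 5 we mention that, by a result of Curi
\cite{Curi}, $\CZF$ cannot prove any non--trivial set--generated frame to be a
set. The principle $\EI$ is also necessary for the injective resolutions of
homological algebra.

\begin{corollary}
If every abelian group embeds into an injective abelian group, then $\EI$
holds.
\end{corollary}

\begin{proof}
For $p\in\Omega$ consider the subgroup $\Z_p=\{n\in\Z:n=0\vee p\}$. Let $E$ be
an injective abelian group, $S\subseteq E$ a subsingleton, and
$p=\tv{S\text{ is inhabited}}$. Then
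$\{(0,0)\}\cup\{(n,ns):n\in\Z,\ s\in S\}$ is a homomorphism $\Z_p\to E$. If $h$
extends it to $\Z$, then $S\subseteq\{h(1)\}$. This is the only property of $E$
used in Lemma \ref{key}. Given $r$, embed $\Z/\Z_r$ into such an $E$. The
images of $0$ and $1$ are equal precisely when $r$; whence $\Omega_r$ is a set.
\end{proof}

\section{Injective Sets and Logical Principles}

By \cite[Theorem 8]{ABGS} the set $2$ is injective if and only if RWEM holds.
For arbitrary pairs the corresponding principle is \emph{restricted linearity}:
$(p\to q)\vee(q\to p)$ for all $p,q\in\Omega$. This is in line with
Johnstone's description of linearity as a hereditary form of De Morgan's law
\cite{Johnstone}.

\begin{theorem}\label{linear}
Restricted linearity holds if and only if every set of the form $\{a,b\}$ is
injective. In particular, restricted linearity implies $\EI$.
\end{theorem}

\begin{proof}
Assume restricted linearity, let $p$ be $r$--stable, and put $q=\tv{p\to r}$.
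If $p\to q$, then $p\to r$; since also $r\to p$, we have $p=r$. If $q\to p$,
then $q\to r$, and so $p=1$ by stability. Hence $\Omega_r=\{r,1\}$. Being
closed under infima, this set is injective. For $r=\tv{a=b}$ it is in bijection
with $\{a,b\}$ by $r\mapsto a$, $1\mapsto b$. Now $\EI$ follows from Theorem
\ref{main}.

Conversely, let $p,q\in\Omega$ and $r=\tv{p\wedge q}$. If $\{r,1\}$ is
injective, then $\Omega_r=\{r,1\}$ by Lemma \ref{key}. So $\tv{p\to r}$ equals
$1$ or $r$. In the first case $p\to q$. In the second case $q\to p$, because
$q$ implies $p\to r$.
\end{proof}

\emph{Markov's principle} says that every $\alpha:\N\to2$ which is not
identically $0$ takes the value $1$.

\begin{theorem}\label{nat}
The set $\N$ is injective if and only if $\mathrm{RWEM}$ and Markov's principle
hold.
\end{theorem}

\begin{proof}
Let $\N$ be injective. Lemma \ref{key} gives
$\Omega_0=\{\tv{e\neq1}:e\in\N\}=2$, which is RWEM. Given $\alpha:\N\to2$, let
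$S$ consist of those $n$ which are least with $\alpha(n)=1$, and take $e$ with
$S\subseteq\{e\}$. If $\alpha(e)=0$, then $S$ is empty, and $\alpha$ is
identically $0$. Markov's principle follows.

For the converse let $i:X\to Y$ be an embedding, $f:X\to\N$, and $y\in Y$. The
condition
\[
\neg\neg\exists x\in X\,(i(x)=y\wedge f(x)=n)
\]
holds for at most one $n$, and is decidable by RWEM. By RWEM and Markov's
principle, either it holds for no $n$ or it holds for some $n$. Putting
$g(y)=0$ and $g(y)=n$, respectively, we obtain a map with $gi=f$.
\end{proof}

It is claimed in \cite[Theorem 11 and Corollary 12]{ABGS} that, under RDC, the
injectivity of $2$ implies that of $\N$. The disjoint sets constructed in that
proof need not cover the given superset, and the claim itself fails.

\begin{proposition}
If $\ZF$ is consistent, then $\IZF+\mathrm{RDC}+\mathrm{WEM}$ does not prove
that $\N$ is injective.
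\end{proposition}

\begin{proof}
In $\ZFC$ form the Heyting--valued universe over the open sets of the
Stone--\v{C}ech compactification $\beta\N$. Like every such universe it
satisfies $\IZF$ \cite{Grayson}. It satisfies WEM because closures of open sets
are open. If a clopen set $U$ forces $\exists y\,\theta(y)$, then by
compactness $U$ has a finite clopen partition with a witness on each piece;
these glue to a single name $y$ such that $U$ forces $\theta(y)$. So if $U$
forces the hypothesis of RDC, we can choose a sequence of successive witnesses
in the metatheory, and $U$ forces the conclusion. As the clopen sets form a
base, RDC is valid.

Now let $\alpha$ be the binary sequence for which $\alpha(n)=1$ has the clopen
value $\{n\}$. The value of $\exists n\,(\alpha(n)=1)$ is $\N$, a dense proper
subset of $\beta\N$. Hence Markov's principle is not valid, and Theorem
\ref{nat} applies.
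\end{proof}

\section{Functorial Injectivity and Power Set}

Under $\EI$ the proof of Proposition \ref{local} assigns an injective extension
to every set without any choices. One may ask for an assignment that also acts
on maps. We say that \emph{there are functorially enough injective sets} if
there are an endofunctor $I$ of the category of sets and a natural
transformation $\eta:\mathrm{id}\to I$ such that every $I(X)$ is injective and
every $\eta_X$ is an embedding. Here $I$ and $\eta$ are classes, so one half of
the next theorem is a scheme.

\begin{theorem}\label{functor}
There are functorially enough injective sets if and only if $\Pow$ holds.
\end{theorem}

\begin{proof}
Under $\Pow$ take the covariant power set functor and the singleton maps.
Conversely, given $I$ and $\eta$, we show that
\[
\Omega=\{\tv{e=\eta_1(0)}:e\in I(1)\}\,.
\]
Let $p\in\Omega$, with inclusion $u:p\to1$. By Lemma \ref{flabby} the image of
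$\eta_p$ is contained in $\{d\}$ for some $d\in I(p)$. Put $e=I(u)(d)$. If $p$,
then $d=\eta_p(0)$, and $e=\eta_1(0)$ by naturality.

Next let $D=\{p,1\}$, and define $s,t:1\to D$ by $s(0)=p$ and $t(0)=1$. Since
$0\in p$ implies $p=1$, we have $su=tu$, and therefore $I(s)(e)=I(t)(e)$. If
$e=\eta_1(0)$, this equation reads $\eta_D(p)=\eta_D(1)$; whence $p=1$. Thus
$p=\tv{e=\eta_1(0)}$.
\end{proof}

\section{Injectivity versus Power Set}

In this section we work in $\ZFC$ and construct two Kripke models at once. The
first is, up to presentation, Lubarsky's model of $\CZF+\Sep+\neg\Pow$
\cite[Section 2]{Lub05}, from which we also take the idea of proving
separation by shifting nodes. The second is obtained by replacing each of its
nodes with a binary tree of height $\mathrm{Ord}$.

Let $T$ be either $T_1=\{\emptyset\}$ or the class $T_2$ of all binary
sequences of ordinal length. The class of \emph{nodes} is
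$K=\mathrm{Ord}\times T$, ordered by
\[
(\alpha,s)\le(\beta,t)\quad\text{iff}\quad
\alpha<\beta\ \text{ or }\ (\alpha=\beta\text{ and }s\subseteq t)\,.
\]
There is a least node $o=(0,\emptyset)$. Any two nodes $k,l$ have a join
$k\vee l$: incomparable nodes have the same first component $\alpha$, and their
join is $(\alpha+1,\emptyset)$. The class $K$ is the increasing union of the
sets
\[
K_\lambda=\{(\alpha,s)\in K:\alpha<\lambda,\ \mathrm{length}(s)\le\lambda\}
\cup\{(\lambda,\emptyset)\}\,.
\]
Define $\pi_\lambda:K\to K_\lambda$ by
$\pi_\lambda(\alpha,s)=(\alpha,s{\restriction}\lambda)$ if $\alpha<\lambda$,
and $\pi_\lambda(\alpha,s)=(\lambda,\emptyset)$ otherwise. Note that
$\pi_\lambda k\le k$.

\begin{lemma}\label{shift}
For all $k$ and $\lambda$ there is a definable order isomorphism $\sigma$ from
$\{m:m\ge\pi_\lambda k\}$ onto $\{m:m\ge k\}$ such that, for all
$l\in K_\lambda$ and $m\ge\pi_\lambda k$, we have $l\le m$ if and only if
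$l\le\sigma m$. In particular, if $l\in K_\lambda$, then
$\sigma(l\vee\pi_\lambda k)=l\vee k$, and $l\le k$ implies
$l\le\pi_\lambda k$.
\end{lemma}

\begin{proof}
Let $k=(\alpha,s)$, and denote concatenation by juxtaposition. If
$k\in K_\lambda$, take the identity. If $\alpha<\lambda$ and $s$ is longer than
$\lambda$, send $(\alpha,(s{\restriction}\lambda)u)$ to $(\alpha,su)$, and fix
the nodes with first component above $\alpha$. This changes neither the first
component of a node nor the first $\lambda$ digits of the second. If
$\alpha\ge\lambda$, send $(\lambda,u)$ to $(\alpha,su)$, and $(\lambda+\xi,u)$
to $(\alpha+\xi,u)$ for $\xi>0$. In this case all nodes involved lie above the
whole of $K_\lambda$.
\end{proof}

A \emph{name} is, recursively, a set of pairs $(l,x)$ where $l$ is a node and
$x$ a name. It is a \emph{$\lambda$--name} if all nodes occurring in it
hereditarily belong to $K_\lambda$. Every name is a $\lambda$--name for all
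sufficiently large $\lambda$. We define
\begin{align*}
k\Vdash a\in b\quad&\text{iff}\quad
 k\Vdash a=y\text{ for some }(l,y)\in b\text{ with }l\le k\,;\\
k\Vdash a=b\quad&\text{iff}\quad
 k\vee l\Vdash x\in b\text{ for all }(l,x)\in a,\text{ and }
 k\vee l\Vdash y\in a\text{ for all }(l,y)\in b\,.
\end{align*}
Each clause refers only to a set of earlier instances, so the recursion is
legitimate. Forcing is extended to each formula by Kripke's clauses, the
quantifiers ranging over all names. The usual inductions show that forcing is
persistent and validates intuitionistic logic with equality. Moreover,
\begin{equation}\label{bounded}
\begin{aligned}
k\Vdash\forall x\in a\,\varphi(x)\quad&\text{iff}\quad
 k\vee l\Vdash\varphi(x)\text{ for all }(l,x)\in a\,;\\
k\Vdash\exists x\in a\,\varphi(x)\quad&\text{iff}\quad
 k\Vdash\varphi(x)\text{ for some }(l,x)\in a\text{ with }l\le k\,.
\end{aligned}
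\end{equation}

\begin{lemma}\label{support}
If $\vec a$ are $\lambda$--names, then $k\Vdash\varphi(\vec a)$ if and only if
$\pi_\lambda k\Vdash\varphi(\vec a)$.
\end{lemma}

\begin{proof}
Let $k_0=\pi_\lambda k$, and take $\sigma$ from Lemma \ref{shift}. By recursion
say that $(l,x)$ \emph{matches} $(l',y)$ if $\sigma(l\vee k_0)=l'\vee k$ and
$x\approx y$; and that $a\approx b$ if every element of $a$ matches an element
of $b$ and every element of $b$ is matched by an element of $a$. Hereditarily
replacing $l$ by $\sigma(l\vee k_0)$ yields for every $a$ some $b$ with
$a\approx b$. Hereditarily replacing $l'$ by $\sigma^{-1}(l'\vee k)$ yields for
every $b$ some such $a$. By Lemma \ref{shift} we have $a\approx a$ for every
$\lambda$--name $a$.

We claim that if $\vec a\approx\vec b$ and $m\ge k_0$, then
$m\Vdash\varphi(\vec a)$ if and only if $\sigma m\Vdash\varphi(\vec b)$. For
the nodes $l,l'$ of matching pairs, $\sigma(m\vee l)=\sigma m\vee l'$, and
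$l\le m$ is equivalent to $l'\le\sigma m$. This gives the atomic case by
induction on names. The general case follows by induction on $\varphi$, since
$\sigma$ is an order isomorphism and $\approx$ is total in both directions. Now
take $\vec b=\vec a$ and $m=k_0$.
\end{proof}

For a node $m$ let $t_m=\{(m,\emptyset)\}$. This name is forced to be a truth
value, and $k\Vdash 0\in t_m$ if and only if $m\le k$.

\begin{lemma}\label{bound}
Let $c$ be a $\lambda$--name, $k\in K_\lambda$, and $m\ge k$. If
$k\Vdash t_m\in c$, then $m\in K_\lambda$.
\end{lemma}

\begin{proof}
There is a $\lambda$--name $x$ with $k\Vdash t_m=x$. Then $m\Vdash0\in x$, and
so $\pi_\lambda m\Vdash0\in x$ by Lemma \ref{support}. As $k\le\pi_\lambda m$,
we get $\pi_\lambda m\Vdash0\in t_m$; whence $m=\pi_\lambda m$.
\end{proof}

\begin{proposition}\label{model}
For either choice of $T$, every node forces
\[
\CZF+\Sep+\mathrm{RDC}+\mathrm{PA}+\mathrm{WEM}+\neg\Pow\,.
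\]
\end{proposition}

\begin{proof}
We use (\ref{bounded}) throughout. Extensionality is built into the definition,
and set induction follows by induction on names. Pairing and union are
witnessed by $\{(o,a),(o,b)\}$ and $\{(l\vee l',y):(l,x)\in a,\ (l',y)\in x\}$.
We write $\langle a,b\rangle$ for the resulting name of an ordered pair. For an
ordinal $\gamma$ let $\check\gamma=\{(o,\check\xi):\xi<\gamma\}$. No node
forces two distinct names of this form to be equal, and $\check\omega$
witnesses strong infinity.

\emph{Separation.} Let $a$ and the parameters of $\varphi$ be
$\lambda$--names. Let $b$ consist of all $(m,x)$ such that $m\in K_\lambda$,
$m\Vdash\varphi(x)$, and $(l,x)\in a$ for some $l\le m$. Every node forces
$\forall x\in b\,(x\in a\wedge\varphi(x))$. Conversely, if $(l,x)\in a$,
$l\le k$ and $k\Vdash\varphi(x)$, then $(\pi_\lambda k,x)\in b$ by Lemmas
\ref{shift} and \ref{support}, and so $k\Vdash x\in b$.

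\emph{Collection.} Enumerate $a$ as $\{(l_\xi,x_\xi):\xi<\gamma\}$. For a
family $\vec y=(y_\xi)_{\xi<\gamma}$ of names put
$d(\vec y)=\{(l_\xi,y_\xi):\xi<\gamma\}$. If
$k\Vdash\forall x\in a\,\exists y\,\varphi(x,y)$, choose $y_\xi$ with
$k\vee l_\xi\Vdash\varphi(x_\xi,y_\xi)$. Then $k$ forces both
$\forall x\in a\,\exists y\in d(\vec y)\,\varphi$ and
$\forall y\in d(\vec y)\,\exists x\in a\,\varphi$. This is strong collection.
If even $k\Vdash\forall x\in a\,\exists y\in b\,\varphi(x,y)$, the $y_\xi$ can
be chosen among the second components of elements of $b$. Such families form a
set which depends only on $a$ and $b$, and the name consisting of the
corresponding pairs $(o,d(\vec y))$ witnesses subset collection.

\emph{Presentation.} With $a$ as before let
$b=\{(l_\xi,\check\xi):\xi<\gamma\}$. For any $\vec y$ the name
$\{(l_\xi,\langle\check\xi,y_\xi\rangle):\xi<\gamma\}$ is forced to be a map
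with domain $b$. For $y_\xi=x_\xi$ it maps $b$ onto $a$. If
$k\Vdash\forall x\in b\,\exists y\,\varphi(x,y)$, then choosing $y_\xi$ with
$k\vee l_\xi\Vdash\varphi(\check\xi,y_\xi)$ makes it a choice function at $k$.

\emph{Dependent choice.} If $k$ forces the hypothesis of RDC with initial value
$a_0$, choose names $a_1,a_2,\ldots$ successively with
$k\Vdash\varphi(a_{n+1})\wedge\psi(a_n,a_{n+1})$. The required sequence is
$\{(o,\langle\check n,a_n\rangle):n<\omega\}$.

\emph{Weak excluded middle.} If no node forces $\varphi$, then all nodes force
$\neg\varphi$. If some node forces $\varphi$, then all nodes force
$\neg\neg\varphi$, because $K$ has joins.

\emph{Failure of power set.} Given $k$ and a name $c$, take $\lambda$ such that
$k\in K_\lambda$ and $c$ is a $\lambda$--name. By Lemma \ref{bound}, $k$ does
not force $t_{(\lambda+1,\emptyset)}\in c$. So no node forces $\Omega$ to be a
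set.
\end{proof}

\begin{theorem}\label{indep}
If $\ZF$ is consistent, then each of $\EI$ and $\neg\EI$ is consistent with
\[
\CZF+\Sep+\mathrm{RDC}+\mathrm{PA}+\mathrm{WEM}+\neg\Pow\,.
\]
\end{theorem}

\begin{proof}
For $T=T_1$ the nodes are linearly ordered. Hence
$(\varphi\to\psi)\vee(\psi\to\varphi)$ is always forced, and so is $\EI$ by
Proposition \ref{model} and Theorem \ref{linear}.

Now let $T=T_2$. Fix a node $k=(\alpha,s)$, and put
$r=t_{(\alpha+1,\emptyset)}$. We claim that $k$ forces $t_m$ to be $r$--stable
whenever $m=(\alpha,u)$ with $u\supseteq s$. Suppose that $l\ge k$ does not
force $t_m$. Then $l=(\alpha,v)$ with $u\not\subseteq v$, so some
$w\supseteq v$ is incomparable with $u$. Since
$(\alpha,w)\vee m=(\alpha+1,\emptyset)$, the node $(\alpha,w)$ forces
$t_m\to r$; but it does not force $r$. Thus $l$ does not force
$(t_m\to r)\to r$, which proves the claim.

If $k$ forced $\EI$, then by Theorem \ref{main} there would be a name $c$ with
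$k\Vdash t_m\in c$ for all these $m$. Take $\lambda$ such that
$k\in K_\lambda$ and $c$ is a $\lambda$--name. Any $u\supseteq s$ longer than
$\lambda$ now contradicts Lemma \ref{bound}. As no node forces $\EI$, all nodes
force $\neg\EI$.
\end{proof}

Under WEM the set $2$ is injective and equals $\Omega_0$. We therefore have the
following.

\begin{corollary}
Assume that $\ZF$ is consistent. Over $\CZF+\Sep+\mathrm{RDC}+\mathrm{PA}$, the
existence of enough injective sets does not imply $\Pow$, and it follows
neither from $\Pow^{\neg\neg}$ nor from the injectivity of $2$.
\end{corollary}

\section{Injectivity and Conservativity}

We now argue in $\CZF+\EI$. Each set $R$ of truth values gives an
interpretation of $\CZF+\Pow$ in which $\PP_R(X)$ serves as the power set of
$X$. The point is that $R$ can be chosen so large that the interpretation
leaves a given statement unchanged.

Let $0\in R\subseteq\Omega$ and $j=j_R$. Following \cite{GA} we extend $j$ to
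arbitrary formulas by
\[
J\varphi\ \equiv\ \exists p\in\Omega\,(jp\wedge(p\to\varphi))\,.
\]
Clearly $J$ is monotone, $\varphi\to J\varphi$, and $J\varphi$ is equivalent to
$j\tv{\varphi}$ whenever $\tv{\varphi}$ is a set. Since $0\in R$, we have
$\neg J\bot$.

\begin{lemma}\label{J}
\begin{enumerate}
\item If $J\exists y\,\theta(y)$, then there is a set $c$ with
$\forall y\in c\,\theta(y)$ and $j\tv{c\text{ is inhabited}}$.
\item If $J\varphi$ and $\varphi\to J\psi$, then $J\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
In part 1 there is $p$ with $jp$ and $\forall x\in p\,\exists y\,\theta(y)$;
apply strong collection. In part 2 we have $JJ\psi$. By part 1 there is
$c\subseteq\Omega$ with $j\tv{c\text{ is inhabited}}$ such that $jq$ and
$q\to\psi$ for all $q\in c$. The truth value $q^*=\bigcup c$ implies $\psi$. If
$c$ is inhabited, then $jq^*$; whence $jq^*$ by (\ref{nucleus}).
\end{proof}

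By $\in$--recursion we define the truth values of $a=_jb$, and then those of
$a\in_jb$, such that
\begin{align*}
a=_jb\ &\leftrightarrow\ \forall x\in a\;j\tv{\exists y\in b\,(x=_jy)}\ \wedge\
 \forall y\in b\;j\tv{\exists x\in a\,(x=_jy)}\,,\\
a\in_jb\ &\leftrightarrow\ j\tv{\exists y\in b\,(a=_jy)}\,.
\end{align*}
By set induction and (\ref{nucleus}), $=_j$ is an equivalence relation, which
$\in_j$ respects in both arguments. Let $\varphi^j$ arise from $\varphi$ by
replacing $=$ and $\in$ with $=_j$ and $\in_j$, and putting $J$ in front of
every disjunction and every existential quantifier. Just as for the negative
translation, Lemma \ref{J} yields $J\varphi^j\to\varphi^j$ and the soundness of
intuitionistic logic with equality. It follows that
\begin{equation}\label{jbounded}
(\forall x\in a\,\varphi)^j\leftrightarrow\forall x\in a\,\varphi^j\,,\qquad
(\exists x\in a\,\varphi)^j\leftrightarrow J\exists x\in a\,\varphi^j\,.
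\end{equation}
In particular, $\tv{\varphi^j}$ is a set if $\varphi$ is restricted. Apart from
power set, the verification below is essentially that of \cite{GA,Gambino}.

\begin{proposition}\label{sound}
If $\CZF+\Pow$ proves a sentence $\varphi$, then $\CZF+\EI$ proves that
$\varphi^j$ holds for all sets $R$ with $0\in R\subseteq\Omega$. The same is
true with $\Sep$ added to both theories.
\end{proposition}

\begin{proof}
By (\ref{jbounded}), the translation of extensionality follows from the
definition of $=_j$, and set induction translates into set induction. The sets
$\{a,b\}$, $\bigcup a$ and $\N$ witness pairing, union and strong infinity; the
minimality of $\N$ is proved by induction. Separation is witnessed by
$\{x\in a:\varphi^j(x)\}$, which is a set if $\varphi$ is restricted or $\Sep$
is available.

For strong collection suppose that $\forall x\in a\,J\exists y\,\varphi^j(x,y)$.
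By Lemma \ref{J}, for each $x\in a$ there is $c$ with
$\forall y\in c\,\varphi^j(x,y)$ and $j\tv{c\text{ is inhabited}}$. Apply
strong collection to this statement, and let $b$ be the union of the resulting
set. Then $\forall x\in a\,J\exists y\in b\,\varphi^j$ and
$\forall y\in b\,\exists x\in a\,\varphi^j$, as required.

As for power set, $\PP_R(a)$ is a set by Theorem \ref{main} and Lemma
\ref{small}. Each of its elements $A$ satisfies $(A\subseteq a)^j$. If
$(z\subseteq a)^j$, then $A=\{x\in a:x\in_jz\}$ belongs to $\PP_R(a)$, and
$z=_jA$. Finally, subset collection is a consequence of power set and strong
collection.
\end{proof}

We call a formula \emph{exponentially restricted} if each of its quantifiers is
bounded or has one of the forms $\forall f\in y^x$ and $\exists f\in y^x$. Here
$x,y$ are variables other than $f$, and $f\in y^x$ stands for the restricted
formula ``$f$ is a map from $x$ to $y$''. By exponentiation and replacement,
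$\tv{\varphi}$ is a set for every such formula $\varphi$.

\begin{lemma}\label{absolute}
Let $\varphi(\vec x)$ be exponentially restricted, and $X$ a transitive set.
For all large $R$,
\[
\forall\vec a\in X\,(\varphi^j(\vec a)\leftrightarrow\varphi(\vec a))\,.
\]
\end{lemma}

\begin{proof}
We always require $R$ to contain $0$ and all $\tv{a\in b}$ with $a,b\in X$.
Then $a=_jb$ is equivalent to $a=b$ for $a,b\in X$, by set induction on $a$:
under the induction hypothesis $a=_jb$ says that $\forall x\in a\,j\tv{x\in b}$
and $\forall y\in b\,j\tv{y\in a}$, where $j$ can be omitted. Consequently
$a\in_jb$ is equivalent to $j\tv{a\in b}$, and thus to $a\in b$.

We continue by induction on $\varphi$, for all $X$ simultaneously. The cases of
$\bot$, $\wedge$, $\to$ and bounded $\forall$ are immediate, the last by
(\ref{jbounded}). If $\varphi$ is a disjunction or begins with a bounded
$\exists$, then $\varphi^j(\vec a)\leftrightarrow j\tv{\varphi(\vec a)}$ for
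all large $R$. It then suffices to require in addition that $R$ contain all
$\tv{\varphi(\vec a)}$ with $\vec a\in X$. This proves the lemma for restricted
formulas.

It remains to treat $\forall f\in y^x\,\psi$ and $\exists f\in y^x\,\psi$. Let
$X'$ be a transitive superset of $X\cup\bigcup_{A,B\in X}B^A$. For all large
$R$ the set $X$ is an $R$--sheaf (Lemma \ref{sheaf}), and the assertion holds
over $X'$ for $\psi$ and for the restricted formulas $f\in y^x$ and
$(u,v)\in f$. For such $R$, all $A,B\in X$ and every set $f$ we claim that
\begin{equation}\label{maps}
(f\in B^A)^j\ \leftrightarrow\ \exists g\in B^A\,(f=_jg)\,.
\end{equation}
The implication from right to left holds because $(g\in B^A)^j$ for all
$g\in B^A$. Assume the left--hand side, and for $a\in A$ put
\[
S_a=\{b\in B:((a,b)\in f)^j\}\,.
\]
Any two elements of $S_a$ are related by $=_j$, and hence equal. Also
$j\tv{S_a\text{ is inhabited}}$ by (\ref{jbounded}). Since $X$ is an
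$R$--sheaf, $S_a\subseteq\{b\}$ for some $b\in X$. Then $j\tv{b\in S_a}$, and
as $\tv{b\in S_a}$ is $R$--stable, $S_a=\{b\}$. So there is a map $g:A\to B$
with $S_a=\{g(a)\}$ for all $a\in A$. The translation of ``$f$ and $g$ are maps
from $A$ to $B$ with a common value at each element of $A$'' holds; whence
$f=_jg$ by Proposition \ref{sound}. This proves (\ref{maps}).

By (\ref{maps}) and the choice of $R$, the formula $(\forall f\in B^A\,\psi)^j$
is equivalent to $\forall f\in B^A\,\psi$, and $(\exists f\in B^A\,\psi)^j$ to
$j\tv{\exists f\in B^A\,\psi}$. The last $j$ is removed by enlarging $R$ as
before.
\end{proof}

\begin{theorem}\label{cons}
Let $\varphi(\vec x)$ be exponentially restricted, with all free variables
among $\vec x$.
\begin{enumerate}
\item If $\CZF+\Pow$ proves $\forall\vec x\,\varphi(\vec x)$, then so does
$\CZF+\EI$.
\item If $\IZF$ proves $\forall\vec x\,\varphi(\vec x)$, then so does
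$\CZF+\Sep+\EI$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given $\vec a$, take a transitive set containing these sets as elements, and
choose $R$ by Lemma \ref{absolute}. Proposition \ref{sound} gives
$\varphi^j(\vec a)$, and thus $\varphi(\vec a)$.
\end{proof}

\begin{corollary}
The theories $\CZF+\EI$ and $\CZF+\Pow$ prove the same sentences of arithmetic
in all finite types, and so do $\CZF+\Sep+\EI$ and $\IZF$. In particular, the
theories in each pair are equiconsistent.
\end{corollary}

\begin{proof}
Such a sentence is a restricted statement about finitely many sets obtained
from $\N$ by products and exponentials. In $\CZF$ each of $z=\N$,
$z=x\times y$ and $z=y^x$ is equivalent to an exponentially restricted formula.
Quantifying universally over the sets in question, with their definitions as
hypotheses, gives the form required in Theorem \ref{cons}.
\end{proof}

Thus $\CZF+\EI$ has the strength of power Kripke--Platek set theory, as Rathjen
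\cite{Rathjen} proved this for $\CZF+\Pow$. (For the strength alone one can
also use his corresponding result for $\Pow^{\neg\neg}$.) While $\CZF+\Sep$ has
only the strength of second--order arithmetic \cite{Lub06}, adding $\EI$ makes
it equiconsistent with $\IZF$, and so with $\ZF$ \cite{Friedman}. The
consistency hypothesis of Theorem \ref{indep} therefore cannot be weakened.

Since $\Pow$ is equivalent to $\exists y\,\forall x\,(x\subseteq1\to x\in y)$,
Theorem \ref{indep} shows that Theorem \ref{cons} does not extend to the prefix
$\exists\forall$. We do not know whether it extends to the prefix
$\forall\exists$.

\section{Appendix: The Axioms}

The theory $\CZF_0$ is based on intuitionistic logic with equality. Its axioms
are extensionality, pairing, union, replacement, restricted separation, strong
infinity (there is a least inductive set), and induction on $\N$ for all
formulas. \emph{Exponentiation} says that the maps between any two sets form a
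set. Write $\mathrm{B}(a,b,\varphi)$ for
\[
\forall x\in a\,\exists y\in b\,\varphi\ \wedge\
\forall y\in b\,\exists x\in a\,\varphi\,.
\]
One obtains $\CZF$ from $\CZF_0$ by adding the first three of the following
principles.

\begin{enumerate}
\item \textbf{Set Induction}\quad
$\forall a\,(\forall x\in a\,\varphi(x)\to\varphi(a))\to\forall a\,\varphi(a)$.

\item \textbf{Strong Collection}\quad
$\forall x\in a\,\exists y\,\varphi(x,y)\to\exists b\,\mathrm{B}(a,b,\varphi)$.

\item \textbf{Subset Collection}\quad
$\exists c\,\forall u\,(\forall x\in a\,\exists y\in b\,\varphi(x,y,u)\to
\exists d\in c\,\mathrm{B}(a,d,\varphi))$.

\item \textbf{Relativised Dependent Choice}\quad If $\varphi(a)$ and
$\forall x\,(\varphi(x)\to\exists y\,(\varphi(y)\wedge\psi(x,y)))$, then there
is a sequence $(a_n)_{n\in\N}$ with $a_0=a$ such that $\varphi(a_n)$ and
$\psi(a_n,a_{n+1})$ for all $n$.

\item \textbf{Presentation}\quad Every set is the image of a set $b$ such that
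every relation with domain $b$ contains a map with domain $b$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ABGS} P.~Aczel, B.~van den Berg, J.~Granstr\"om, and P.~Schuster, Are
there enough injective sets? \emph{Studia Logica} 101 (2013), 467--482. Our
references are to the version of November 2011, arXiv:1111.5180.

\bibitem{AR} P.~Aczel and M.~Rathjen, \emph{Notes on Constructive Set Theory}.
Report No.~40, Institut Mittag--Leffler, 2000/2001.

\bibitem{Curi} G.~Curi, On some peculiar aspects of the constructive theory of
point-free spaces. \emph{Math. Log. Quart.} 56 (2010); arXiv:0907.4134.

\bibitem{dJE} T.~de Jong and M.~H.~Escard\'o, Examples and counterexamples of
injective types. Preprint, 2026; arXiv:2601.12536.

\bibitem{Escardo} M.~H.~Escard\'o, Injective types in univalent mathematics.
\emph{Math. Structures Comput. Sci.} 31 (2021), 89--111.

\bibitem{FS} M.~P.~Fourman and D.~S.~Scott, Sheaves and logic. In
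\emph{Applications of Sheaves}, Lecture Notes in Math. 753, Springer, 1979,
302--401.

\bibitem{Friedman} H.~Friedman, The consistency of classical set theory
relative to a set theory with intuitionistic logic. \emph{J. Symbolic Logic} 38
(1973), 315--319.

\bibitem{Gambino} N.~Gambino, Heyting-valued interpretations for constructive
set theory. \emph{Ann. Pure Appl. Logic} 137 (2006), 164--188.

\bibitem{GA} N.~Gambino and P.~Aczel, The generalised type-theoretic
interpretation of constructive set theory. \emph{J. Symbolic Logic} 71 (2006),
67--103.

\bibitem{Grayson} R.~J.~Grayson, Heyting-valued models for intuitionistic set
theory. In \emph{Applications of Sheaves}, Lecture Notes in Math. 753,
Springer, 1979, 402--414.

\bibitem{Johnstone} P.~T.~Johnstone, Conditions related to De Morgan's law. In
\emph{Applications of Sheaves}, Lecture Notes in Math. 753, Springer, 1979,
479--491.

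\bibitem{Lub05} R.~S.~Lubarsky, Independence results around constructive ZF.
\emph{Ann. Pure Appl. Logic} 132 (2005), 209--225; arXiv:1510.00465.

\bibitem{Lub06} R.~S.~Lubarsky, CZF and second order arithmetic. \emph{Ann.
Pure Appl. Logic} 141 (2006), 29--34.

\bibitem{Rathjen} M.~Rathjen, Constructive Zermelo--Fraenkel set theory, power
set, and the calculus of constructions. In \emph{Epistemology versus Ontology},
Springer, 2012, 313--349.

\end{thebibliography}

\end{document}
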